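\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lead}{in}

\title{A Simply Exponential Approximation Algorithm\\ for Counting in Linear Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear matroid parity problem can be solved in polynomial time, even with weights, whereas counting its solutions is \#P-hard. For matroid intersection and for graph matching, the number of solutions can be estimated efficiently within a factor that is simply exponential in the size of a solution. For linear matroid parity, the best general guarantee known to us is a randomized estimate within a factor of $(O(\log n))^k$, where a solution consists of $k$ out of $n$ lines.

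We give a deterministic polynomial-time algorithm that achieves the factor $\e^{4k}$, also for weighted counts. It maximizes an entropy function by repeated calls to the weighted parity algorithm of Iwata and Kobayashi. The analysis identifies each face of the parity polytope with the leading coefficient of a Pfaffian and bounds the codimension of the face by the rank of a Hessian.
\end{abstract}

\section{Introduction}

In the matroid parity problem \cite{Law76}, the elements of a matroid are grouped into pairs, called lines, and one looks for many lines whose union is independent. Graph matching and matroid intersection are special cases. The problem is intractable for matroids given by an oracle \cite{JK82,Lov81}, but Lov\'asz \cite{Lov80,Lov81} solved it for matroids given by a matrix. Faster algorithms followed; see \cite{GS86} and the recent work \cite{HI26}. The weighted problem was settled by Iwata and Kobayashi \cite{IK22}, whose proof of optimality rests on expressing the optimal value through the degree of a Pfaffian.

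Much less is known about the number of solutions. Computing it exactly is \#P-hard, both for bipartite matching \cite{Val79} and for spanning trees of $3$-uniform hypergraphs \cite{CMSS08}. Matoya and Oki \cite{MO22} studied a class of instances in which exact counting is possible. Fully polynomial randomized approximation schemes exist for perfect matchings in bipartite graphs \cite{JSV04} and for bases of a matroid \cite{ALOV19}, and one has recently been announced for perfect matchings in general graphs \cite{Ope26a}. We know of no such scheme for linear matroid parity.

A coarser goal is an estimate within a simply exponential factor, that is, within $2^{O(k)}$ when solutions have size $k$. Linial, Samorodnitsky, and Wigderson \cite{LSW00} reached this goal deterministically for bipartite matching. Anari, Oveis Gharan, and Vinzant \cite{AOV18} did so for common bases of two matroids, by maximizing the sum of the marginal entropies over the convex hull of the solutions. As we recall it, a preprint of 2026 \cite{Ope26b} proves that the same approach works for perfect matchings in general graphs.

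For linear matroid parity, two weaker results are available. The random weighting method of Barvinok and Samorodnitsky \cite{BS07} applies to every family of $k$-subsets of an $n$-set over which linear functions can be optimized. It is randomized and guarantees a factor of $(O(\log n))^k$. Alternatively, one may evaluate a Pfaffian at a random point, in the manner of Barvinok \cite{Bar99}. This estimates a sum of squared determinants, which agrees with the number of solutions for unimodular representations but not in general. To our knowledge, no simply exponential approximation has been known for the general problem, even with randomization, and no deterministic one has been known for spanning trees of $3$-uniform hypergraphs.

This paper provides such an algorithm. Given a matrix over a fixed finite field or over the rationals, it estimates the number of independent sets of $k$ lines within a factor of $\e^{4k}$ in deterministic polynomial time. For a matrix of rank $m$, this counts the parity bases within a factor of $\e^{2m}$. The same guarantee holds for weighted counts and for the number of optimal solutions of the weighted parity problem. For graph matching and matroid intersection themselves we claim no improvement.

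The analysis needs one fact about the convex hull of the solutions: each of its faces is cut out of a coordinate subspace by fewer than $4k$ equations. For matchings and common bases, facts of this kind come from uncrossing a known system of inequalities. We use no such system. Instead, we take the Pfaffian whose \emph{degree} is evaluated in \cite{IK22} and examine its \emph{leading coefficient}, whose monomials are the vertices of a face. The Hessian of a Pfaffian has small rank wherever the Pfaffian vanishes. We show that the leading coefficient inherits this property, and that the property forces the face to have large dimension.

Several ingredients are borrowed. The rank bound for the Hessian is the Pfaffian version of an observation of Mignon and Ressayre \cite{MR04} on determinants. That such a bound survives degeneration is the idea behind the work of Landsberg, Manivel, and Ressayre \cite{LMR13}. The convex program is that of \cite{AOV18}. We pass from face dimension to entropy by taking the trace of a covariance matrix at an extremal point. We recall this argument from the work on perfect matchings \cite{Ope26b}, which we cite from memory, and we prove it here in full. What we claim as new are the dimension bound for linear matroid parity and the entropy inequality and algorithm that it yields.

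Two applications illustrate the result. First, the spanning trees of a $3$-uniform hypergraph on $\nu$ vertices can be counted deterministically within a factor of $\e^{2(\nu-1)}$. Second, a linear matroid with $d$ disjoint parity bases of $k$ lines each has at least $(d/\e^3)^k$ parity bases. This is a counterpart of Schrijver's bound for regular bipartite graphs \cite{Sch98}. It holds over every field, and it fails for general matroids. Whether a fully polynomial approximation scheme exists for linear matroid parity remains open.

\section{The Parity Counting Problem}
\label{sec:problem}

Let $A$ be a matrix over a field $\K$ with $m$ linearly independent rows. Its columns are partitioned into a set $L$ of $n$ \emph{lines}, and each line $\ell$ consists of two columns $a_\ell$ and $b_\ell$. For $M\subseteq L$, let $A[M]$ be the matrix that lists $a_\ell,b_\ell$ consecutively for each $\ell\in M$. We call $M$ a \emph{matching} if the columns of $A[M]$ are linearly independent. Fix an integer $k$ with $1\le k\le m/2$, and let $\M_k$ be the family of matchings with $k$ lines. When $m=2k$, its members are the \emph{parity bases}.

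For $x\in\R^L$ and $M\subseteq L$, we write $x(M)=\sum_{\ell\in M}x_\ell$, and $\chi_M$ denotes the incidence vector of $M$. Given $w\in\Q^L$, our task is to estimate
$$Z_k(w)=\sum_{M\in\M_k}\e^{w(M)}.$$
The choice $w=0$ gives $|\M_k|$. The \emph{parity polytope} $P_k$ is the convex hull of the vectors $\chi_M$ with $M\in\M_k$. Every $x\in P_k$ satisfies $x(L)=k$.

Our algorithm accesses the matrix only through the following result.

\begin{theorem}[{Iwata and Kobayashi \cite[Section 11]{IK22}}]
\label{th:IK}
Let $\K$ be a fixed finite field or $\Q$. Given a matrix with an even number of linearly independent rows, a partition of its columns into lines, and rational weights on the lines, one can find a parity base of minimum weight, or decide that none exists, in deterministic polynomial time.
\end{theorem}

\begin{lemma}
\label{lem:oracle}
Over these fields, given $c\in\Q^L$, one can find $M\in\M_k$ maximizing $c(M)$, or decide that $\M_k=\emptyset$, in deterministic polynomial time.
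\end{lemma}

\begin{proof}
Append $s=m-2k$ zero rows to $A$. For each old row $i$ and each new row $j$, add a line consisting of the unit vectors of $i$ and $j$. The new matrix has $2m-2k$ linearly independent rows. A parity base contains exactly one new line for each new row, and hence exactly $m-k-s=k$ old lines, which form a matching. Conversely, the columns of any $M\in\M_k$ can be completed to a basis of $\K^m$ by $s$ unit vectors, so $M$ extends to a parity base. Apply Theorem~\ref{th:IK} with weight $-c_\ell$ on each old line $\ell$ and weight zero on the new lines.
\end{proof}

Suppose now that $m=2k$. With an indeterminate $z_\ell$ for each line, put
$$\Phi_A(z)=\sum_{\ell\in L}z_\ell\,(a_\ell b_\ell^\top-b_\ell a_\ell^\top),\qquad f_A(z)=\Pf\Phi_A(z).$$
This matrix goes back to Lov\'asz \cite{Lov79}. Writing $z^B=\prod_{\ell\in B}z_\ell$, we have
\begin{equation}
\label{eq:pf}
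f_A(z)=\sum_{B\in\M_k}\det A[B]\cdot z^B
\end{equation}
by the minor summation formula for Pfaffians \cite{IW95}; see also \cite{CGM92}. Thus $f_A$ is multilinear and homogeneous of degree $k$. Replacing $A$ by $RA$ for a nonsingular matrix $R$ multiplies $f_A$ by $\det R$.

Let $c\in\Z^L$, and let $h\in\K[z]$ be nonzero. Substitute $\theta^{c_\ell}z_\ell$ for each $z_\ell$ in $h$. We denote the degree of the result in $\theta$ by $\deg_c h$ and its leading coefficient by $\lead_c(h)\in\K[z]$. Since $\K[z]$ is an integral domain, $\lead_c(hh')=\lead_c(h)\lead_c(h')$ holds.

By \eqref{eq:pf}, $\deg_c f_A$ is the maximum of $c(B)$ over all parity bases $B$. Up to complementation, this is the formulation in \cite[Lemma 2.1]{IK22}. Moreover, $\lead_c(f_A)$ is the part of the sum \eqref{eq:pf} that ranges over the maximizers. Every nonempty face of $P_k$ is the set of maximizers of some integer vector $c$, and so its vertices correspond to the monomials of $\lead_c(f_A)$.

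\section{Outline}
\label{sec:outline}

For $x\in[0,1]^L$, define
$$F(x)=-\sum_{\ell\in L}x_\ell\ln x_\ell,\qquad G(x)=-\sum_{\ell\in L}(1-x_\ell)\ln(1-x_\ell),$$
where $0\ln0=0$. The algorithm approximately maximizes the concave function
$$\Psi(x)=F(x)+G(x)+w^\top x$$
over $P_k$, and reports the maximum as an estimate of $\ln Z_k(w)$. Subadditivity of entropy shows that the maximum is at least $\ln Z_k(w)$. The difficulty lies in showing that it is not much larger. The argument has four steps.

In Section~\ref{sec:hessian}, we prove that the Hessian of $\lead_c(f_A)$ has rank at most $4k-2$ at each zero of this polynomial.

In Section~\ref{sec:faces}, we deduce a lower bound on the dimension of each face of $P_k$ in terms of its number of fractional coordinates.

In Section~\ref{sec:entropy}, we use this bound to show that every $x\in P_k$ is the vector of marginals of a distribution on $\M_k$ with entropy at least $F(x)-3G(x)$.

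In Section~\ref{sec:algorithm}, we maximize $\Psi$ with polynomially many applications of Lemma~\ref{lem:oracle} and obtain the main result, Theorem~\ref{th:main}.

\section{Hessians of Leading Coefficients}
\label{sec:hessian}

Throughout this section, $m=2k$ and $\K$ is algebraically closed, of any characteristic. We write $\partial_\ell$ for the formal derivative with respect to $z_\ell$, and $\nabla^2h$ for the matrix $(\partial_\ell\partial_{\ell'}h)$. We first treat the Pfaffian itself.

\begin{lemma}
\label{lem:hessPf}
If $\zeta\in\K^L$ satisfies $f_A(\zeta)=0$, then $\rank\nabla^2f_A(\zeta)\le4k-2$.
\end{lemma}

\begin{proof}
The alternating matrix $\Phi_A(\zeta)$ is singular and has even rank, so its kernel has dimension at least two. After replacing $A$ by $RA$ for a suitable nonsingular $R$, we may assume that the first two rows and columns of $\Phi_A(\zeta)$ are zero.

Regard the Pfaffian as a polynomial in the entries above the diagonal, which are indexed by the pairs $\{i,j\}\subseteq\{1,\dots,2k\}$. Let $N$ be its Hessian at $\Phi_A(\zeta)$. Since $\Phi_A$ is linear in $z$, we have $\nabla^2f_A(\zeta)=J^\top NJ$ for some matrix $J$. It is therefore enough to bound $\rank N$.

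The entry of $N$ in row $\{i,j\}$ and column $\{p,q\}$ is zero if the two pairs intersect. Otherwise it is, up to sign, the Pfaffian of the matrix obtained from $\Phi_A(\zeta)$ by deleting the rows and columns $i,j,p,q$. This Pfaffian vanishes unless $\{1,2\}\subseteq\{i,j,p,q\}$. Hence each nonzero entry of $N$ lies in row $\{1,2\}$, in column $\{1,2\}$, or in one of the $4k-4$ rows $\{1,j\}$ and $\{2,j\}$ with $j\ge3$. This gives $\rank N\le4k-2$.
\end{proof}

The next lemma transfers this bound to the leading coefficient. It does not require the leading coefficient to be a Pfaffian of the same form.

\begin{lemma}
\label{lem:hessLead}
Suppose that $f_A\ne0$, and let $g=\lead_c(f_A)$ for some $c\in\Z^L$. If $\zeta\in\K^L$ satisfies $g(\zeta)=0$, then $\rank\nabla^2g(\zeta)\le4k-2$.
\end{lemma}

\begin{proof}
Let $I,J\subseteq L$ be sets of cardinality $4k-1$. Denote by $\Delta$ and $\Delta_0$ the minors of $\nabla^2f_A$ and $\nabla^2g$, respectively, with row set $I$ and column set $J$. We have to show that $\Delta_0(\zeta)=0$, and we may assume that $\Delta_0$ is not the zero polynomial.

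Put $d=\deg_cf_A$. Each monomial of $\partial_\ell\partial_{\ell'}f_A$ has $c$-degree at most $d-c_\ell-c_{\ell'}$, and the terms that attain this value add up to $\partial_\ell\partial_{\ell'}g$. Expanding the determinant, we see that each monomial of $\Delta$ has $c$-degree at most $(4k-1)d-c(I)-c(J)$, and that the terms attaining this value add up to $\Delta_0$. Thus $\Delta\ne0$ and $\lead_c(\Delta)=\Delta_0$.

By Lemma~\ref{lem:hessPf}, $\Delta$ vanishes at every zero of $f_A$. Hilbert's Nullstellensatz then gives $\Delta^s=f_Ah$ for some integer $s\ge1$ and some polynomial $h$. Taking leading coefficients, we obtain $\Delta_0^s=g\cdot\lead_c(h)$, and hence $\Delta_0(\zeta)=0$.
\end{proof}

\section{Dimension of Faces}
\label{sec:faces}

We now turn the upper bound on the rank of the Hessian into a lower bound on the dimension of a face. For a nonzero multilinear polynomial $g$, let $S(g)$ be the set of lines whose variables occur in $g$. Let $Q(g)$ be the convex hull of the vectors $\chi_B$ such that $z^B$ is a monomial of $g$. We begin with the irreducible case.

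\begin{lemma}
\label{lem:irreducible}
Let $m=2k$, let $\K$ be algebraically closed, and suppose that $g=\lead_c(f_A)$ is irreducible and has at least two terms. Then $|S(g)|-\dim Q(g)\le4k-1$.
\end{lemma}

\begin{proof}
Write $S=S(g)$ and $g=\sum_B\gamma_Bz^B$, where all $\gamma_B$ are nonzero. Let $\ell\in S$. The polynomial $g$ does not divide $z_\ell$, because it has two terms. It does not divide $\partial_\ell g$, which is nonzero and of smaller degree. Being prime, $g$ divides no power of $\prod_{\ell\in S}z_\ell\,\partial_\ell g$. By the Nullstellensatz, there is a point $\zeta$ with
$$g(\zeta)=0\qquad\text{and}\qquad\zeta_\ell\,\partial_\ell g(\zeta)\ne0\quad(\ell\in S).$$

We restrict all vectors and matrices to the index set $S$ and put $Y=\diag(\zeta_\ell)$. Since $g$ is multilinear, a comparison of entries gives
\begin{equation}
\label{eq:moment}
\sum_B\gamma_B\,\zeta^B\,\chi_B\chi_B^\top=\diag\bigl(\zeta_\ell\,\partial_\ell g(\zeta)\bigr)+Y\,\nabla^2g(\zeta)\,Y.
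\end{equation}
The first matrix on the right is nonsingular. The second has rank at most $4k-2$ by Lemma~\ref{lem:hessLead}. Hence the left-hand side has rank at least $|S|-4k+2$.

On the other hand, the columns of the left-hand side lie in the span of the vectors $\chi_B$ over $\K$. The rank of a family of integer vectors over $\K$ is at most its rank over $\R$. The latter is $\dim Q(g)+1$, because all $\chi_B$ lie in a hyperplane that misses the origin. Therefore $|S|-4k+2\le\dim Q(g)+1$.
\end{proof}

For the general case, we factor the leading coefficient. The following theorem holds over every field and for every $m\ge2k$.

\begin{theorem}
\label{th:face}
Let $x\in P_k$ be a point that is not a vertex, let $Q$ be the smallest face of $P_k$ containing $x$, and let $L^\circ=\{\ell\in L\mid0<x_\ell<1\}$. Then
$$\dim Q\ge|L^\circ|-4x(L^\circ)+1.$$
\end{theorem}

\begin{proof}
Let $T$ be a $2k\times m$ matrix of new indeterminates. Its maximal minors are linearly independent over $\K$. By the Cauchy--Binet formula, a set $M$ of $k$ lines thus satisfies $\det(TA[M])\ne0$ if and only if $M\in\M_k$. Replacing $A$ by $TA$ and extending the field, we may assume that $m=2k$ and that $\K$ is algebraically closed.

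Choose $c\in\Z^L$ so that $Q=Q(g)$ for $g=\lead_c(f_A)$, and let $g=g_1\cdots g_t$ be a factorization into irreducible polynomials. Since $g$ is multilinear, so are the factors, and the sets $S_i=S(g_i)$ are disjoint. Since $g$ is homogeneous, each $g_i$ is homogeneous, say of degree $k_i$. The monomials of $g$ are exactly the products of one monomial from each factor. Consequently,
$$\dim Q=\sum_{i=1}^t\dim Q(g_i),\qquad x(S_i)=k_i\quad(i=1,\dots,t).$$

The point $x$ lies in the relative interior of $Q$. Thus $x_\ell>0$ if and only if $\ell\in S(g)$, and $x_\ell=1$ if and only if $z_\ell$ divides $g$. An irreducible factor with a single term is a scalar multiple of a variable. It follows that $L^\circ$ is the union of the sets $S_i$ with $i\in I$, where $I$ indexes the factors that have at least two terms. The set $I$ is nonempty, as $Q$ is not a vertex.

\begin{claim}
\label{clm:minor}
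For each $i$, there is a matrix $A'$ with $2k_i$ rows and line set $S_i$ such that $\lead_c(f_{A'})$ is a nonzero scalar multiple of $g_i$.
\end{claim}

\begin{proof}
Let $z^{B'}$ be a monomial of $\prod_{j\ne i}g_j$. The set $B'$ is contained in a parity base. Hence row operations, which only rescale $f_A$, turn the columns of $A[B']$ into the first $2(k-k_i)$ unit vectors. Let $A'$ be the submatrix formed by the last $2k_i$ rows and the lines in $S_i$. Then
$$\det A[B'\cup B]=\det A'[B]$$
for every $B\subseteq S_i$ with $|B|=k_i$. Thus $z^{B'}f_{A'}$ is the sum of the terms of $f_A$ whose monomials have the form $z^{B'\cup B}$ with $B\subseteq S_i$. None of these terms has $c$-degree above $\deg_cf_A$. Those that attain this value are the terms of $g$ of the same form, and they add up to a nonzero scalar multiple of $z^{B'}g_i$.
\end{proof}

By Claim~\ref{clm:minor}, we may apply Lemma~\ref{lem:irreducible} to each $g_i$ with $i\in I$, with $k_i$ in place of $k$. This yields
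$$|L^\circ|-\dim Q=\sum_{i\in I}\bigl(|S_i|-\dim Q(g_i)\bigr)\le\sum_{i\in I}(4k_i-1)\le4x(L^\circ)-1,$$
as required.
\end{proof}

\section{Entropy}
\label{sec:entropy}

For $x\in P_k$, let $H(x)$ be the largest Shannon entropy, in natural logarithms, of a random $M\in\M_k$ with $\Pr[\ell\in M]=x_\ell$ for all $\ell\in L$. This section shows that $H$ is determined by the marginals up to an additive error of $4k$. The field is again arbitrary.

We use Gibbs' inequality in the following form. For a nonempty family $\B\subseteq\M_k$ and $y\in\R^L$, put $\psi_\B(y)=\ln\sum_{M\in\B}\e^{y(M)}$. A distribution on $\B$ with marginals $x$ has entropy at most $\psi_\B(y)-y^\top x$. Equality holds for the distribution proportional to $\e^{y(M)}$, whose mean vector is $\nabla\psi_\B(y)$ and whose covariance matrix is $\nabla^2\psi_\B(y)$.

\begin{theorem}
\label{th:entropy}
Every $x\in P_k$ satisfies $F(x)-3G(x)\le H(x)\le F(x)+G(x)$.
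\end{theorem}

\begin{proof}
The upper bound is the subadditivity of entropy. For the lower bound, put $\varphi=F-3G$. We start by locating a worst point.

\begin{claim}
The function $\varphi-H$ attains its maximum on $P_k$.
\end{claim}

\begin{proof}
Fix $x\in P_k$. Since $P_k$ is a polytope, there is $\rho>0$ such that
$$x+\rho\,\frac{x'-x}{\|x'-x\|}\in P_k\qquad\text{for all }x'\in P_k\setminus\{x\}.$$
The function $H$ is concave and nonnegative. Hence $H(x')\ge(1-\|x'-x\|/\rho)H(x)$ whenever $x'\in P_k$ and $\|x'-x\|\le\rho$. Thus $H$ is lower semicontinuous, and $\varphi-H$ is upper semicontinuous on the compact set $P_k$.
\end{proof}

Let $x^*$ be a maximizer. Both $\varphi$ and $H$ vanish at the vertices of $P_k$, so it suffices to prove that $x^*$ is a vertex. Suppose that it is not, and define $Q$ and $L^\circ$ for $x^*$ as in Theorem~\ref{th:face}. Let $W$ be the linear space parallel to $Q$, let $\B=\{M\in\M_k\mid\chi_M\in Q\}$, and write $\psi=\psi_\B$. Any distribution with marginals in the face $Q$ is supported on $\B$. Therefore
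\begin{equation}
\label{eq:gibbs}
H(x)\le\psi(y)-y^\top x\qquad(x\in Q,\ y\in\R^L).
\end{equation}

We have $\psi(y)-y^\top x^*\ge\max_{M\in\B}y^\top(\chi_M-x^*)$. Since $x^*$ lies in the relative interior of $Q$, the right-hand side tends to infinity as $\|y\|\to\infty$ within $W$. Hence $\psi(y)-y^\top x^*$ has a minimizer $y^*$ on $W$. The vector $\nabla\psi(y^*)-x^*$ belongs to $W$ and is orthogonal to $W$, so it is zero. It follows that \eqref{eq:gibbs} is tight at $(x^*,y^*)$.

Let $C=\nabla^2\psi(y^*)$. This is the covariance matrix of a distribution with support $\B$ and marginals $x^*$. Its range is therefore $W$, and $C_{\ell\ell}=x^*_\ell(1-x^*_\ell)$.

Now consider $\Theta(x,y)=\varphi(x)+y^\top x-\psi(y)$. For $x\in Q$ and $y\in\R^L$, we have
$$\Theta(x,y)\le\varphi(x)-H(x)\le\varphi(x^*)-H(x^*)=\Theta(x^*,y^*).$$
Let $v\in\R^L$. For small $|s|$, the point $x^*+sCv$ belongs to $Q$ and differs from $x^*$ only on $L^\circ$. Hence the function $s\mapsto\Theta(x^*+sCv,\,y^*+sv)$ is smooth near $s=0$ and has a local maximum there. Its second derivative at zero is $v^\top CDCv+2v^\top Cv-v^\top Cv$, where $D$ is the diagonal matrix with
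$$D_{\ell\ell}=\begin{cases}-\dfrac1{x^*_\ell}+\dfrac3{1-x^*_\ell}&(\ell\in L^\circ),\\[2mm]0&(\ell\notin L^\circ).\end{cases}$$
Thus $v^\top CDCv+v^\top Cv\le0$ holds for every $v$.

Write $C=\sum_{j=1}^{\dim Q}\lambda_ju_ju_j^\top$ with orthonormal vectors $u_j$ and with $\lambda_j>0$. The choice $v=u_j/\sqrt{\lambda_j}$ gives $\lambda_ju_j^\top Du_j+1\le0$. Summing over $j$, we obtain
$$\dim Q\le-\tr(DC)=\sum_{\ell\in L^\circ}\bigl((1-x^*_\ell)-3x^*_\ell\bigr)=|L^\circ|-4x^*(L^\circ).$$
This contradicts Theorem~\ref{th:face}.
\end{proof}

The error term is easy to bound. The power series of the logarithm gives $-(1-s)\ln(1-s)\le s-s^2/2$ on $[0,1]$. Together with the Cauchy--Schwarz inequality, this yields
\begin{equation}
\label{eq:G}
G(x)\le k-\frac{k^2}{2n}\qquad(x\in P_k).
\end{equation}

\begin{corollary}
\label{cor:many}
Suppose that some distribution on $\M_k$ contains each line with probability at most $1/d$. Then $|\M_k|\ge(d/\e^3)^k$. In particular, this holds if $\M_k$ has $d$ pairwise disjoint members.
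\end{corollary}

\begin{proof}
The vector $x$ of marginals satisfies $F(x)\ge k\ln d$. By Theorem~\ref{th:entropy} and \eqref{eq:G}, we have $\ln|\M_k|\ge H(x)\ge k\ln d-3k$.
\end{proof}

We note that linearity cannot be dropped. Take $k\ge2$, and split $dk$ lines into $d$ groups of size $k$. Declare every union of $k$ lines dependent, except for the $d$ groups, and let all other sets of $2k$ elements be bases. Any two of the dependent sets have a symmetric difference of size at least four, so this defines a matroid, of the kind used in \cite{JK82,Lov81}. It has only $d$ parity bases, which violates the bound of Corollary~\ref{cor:many} for large $d$.

We also note that no function of the marginals alone can determine $H$ up to $o(k)$. Let $n=k^2$ and $x_\ell=1/k$ for all $\ell$. For generic columns, $H(x)=\ln\binom{k^2}{k}$. For the perfect matchings of $K_{k,k}$, we have $H(x)=\ln k!$. These two values differ by $2k-O(\log k)$, whereas the interval in Theorem~\ref{th:entropy} has length less than $4k$.

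\section{Algorithm Description and Complexity}
\label{sec:algorithm}

Let $\Psi^*$ be the maximum of $\Psi$ on $P_k$. We first compare it with the quantity to be estimated.

\begin{lemma}
\label{lem:relax}
If $\M_k\ne\emptyset$, then $\ln Z_k(w)\le\Psi^*\le\ln Z_k(w)+4k-2/n$.
\end{lemma}

\begin{proof}
By Gibbs' inequality and its equality case, $\ln Z_k(w)$ is the maximum of $H(x)+w^\top x$ over $P_k$. Theorem~\ref{th:entropy} gives
$$\Psi(x)-4G(x)\le H(x)+w^\top x\le\Psi(x),$$
and \eqref{eq:G} gives $4G(x)\le4k-2/n$.
\end{proof}

To approximate $\Psi^*$, we run the method of Frank and Wolfe \cite{FW56} on a smoothed objective. The parameters are chosen for simplicity rather than speed. Put $\eta(s)=-s\ln s$, $\delta=(16n^2)^{-2}$, and $N=2^{15}n^7$, and define
$$\Psi_\delta(x)=\sum_{\ell\in L}\bigl(\eta(x_\ell+\delta)+\eta(1-x_\ell+\delta)+w_\ell x_\ell\bigr).$$

\begin{description}
\item[Algorithm] {\sf Parity Count}
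\item[Step 1:] Use Lemma~\ref{lem:oracle} to find some $M_0\in\M_k$. If there is none, report that $Z_k(w)=0$ and stop. Otherwise, set $x^0:=\chi_{M_0}$.
\item[Step 2:] For $t=1,\dots,N$, do the following.
\begin{description}
\item[(2-1)] Compute $c^t\in\Q^L$ that differs by at most $1/(8n^2)$ in each coordinate from the gradient $\nabla\Psi_\delta(x^{t-1})$, whose entries are
$$w_\ell+\ln\frac{1-x^{t-1}_\ell+\delta}{x^{t-1}_\ell+\delta}\qquad(\ell\in L).$$
\item[(2-2)] Use Lemma~\ref{lem:oracle} to find $M_t\in\M_k$ maximizing $c^t(M_t)$.
\item[(2-3)] Set $x^t:=(1-1/t)\,x^{t-1}+(1/t)\,\chi_{M_t}$.
\end{description}
\item[Step 3:] Return a rational number $\xi$ with $\Psi(x^N)+1/n\le\xi\le\Psi(x^N)+2/n$.
\end{description}

\begin{lemma}
\label{lem:FW}
The point $x^N$ belongs to $P_k$ and satisfies $\Psi(x^N)\ge\Psi^*-1/n$.
\end{lemma}

\begin{proof}
Each $x^t$ is a convex combination of vertices of $P_k$. By concavity, $\eta(s+\delta)-\eta(s)$ decreases on $[0,1]$ from $\delta\ln(1/\delta)$ to $-(1+\delta)\ln(1+\delta)$. Both values have absolute value at most $\sqrt\delta$, since $\delta\le1/4$. Hence
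\begin{equation}
\label{eq:smooth}
|\Psi_\delta(x)-\Psi(x)|\le2n\sqrt\delta=\frac1{8n}\qquad(x\in P_k).
\end{equation}

Let $\hat x$ maximize $\Psi_\delta$ on $P_k$, and put $\varepsilon_t=\Psi_\delta(\hat x)-\Psi_\delta(x^t)$. Fix $t\ge1$ and write $p=\nabla\Psi_\delta(x^{t-1})$. We have $c^t(M_t)\ge(c^t)^\top\hat x$. Also, $p^\top x$ and $(c^t)^\top x$ differ by at most $1/(8n)$ on $P_k$, because $k\le n$. Using the concavity of $\Psi_\delta$, we obtain
$$p^\top(\chi_{M_t}-x^{t-1})\ge p^\top(\hat x-x^{t-1})-\frac1{4n}\ge\varepsilon_{t-1}-\frac1{4n}.$$
Each summand of $\Psi_\delta$ has second derivative at least $-2/\delta$, and $\|\chi_{M_t}-x^{t-1}\|^2\le2n$. Taylor's theorem therefore gives
$$\varepsilon_t\le\Bigl(1-\frac1t\Bigr)\varepsilon_{t-1}+\frac1{4nt}+\frac{2n}{\delta t^2}.$$
Multiply this by $t$ and sum over $t=1,\dots,N$. Since $1+\ln N\le32n$, it follows that
$$\varepsilon_N\le\frac1{4n}+\frac{2n(1+\ln N)}{\delta N}\le\frac1{4n}+\frac1{2n}.$$
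Two applications of \eqref{eq:smooth} complete the proof.
\end{proof}

We now arrive at the main result.

\begin{theorem}
\label{th:main}
Let $\K$ be a fixed finite field or $\Q$. Given $A$, $L$, $k$, and $w\in\Q^L$, Algorithm {\sf Parity Count} runs in deterministic polynomial time. It either correctly reports that $Z_k(w)=0$, or returns a rational number $\xi$ with
$$Z_k(w)\le\e^{\xi}\le\e^{4k}Z_k(w).$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:FW}, the output satisfies $\Psi^*\le\xi\le\Psi^*+2/n$. The guarantee then follows from Lemma~\ref{lem:relax}.

For $t\ge1$, the vector $t\,x^t$ is integral. Hence the logarithms in Steps (2-1) and 3 have rational arguments with $O(\log n)$ bits, and they are needed only to inverse polynomial accuracy. Thus $c^t$ and $\xi$ can be computed in polynomial time. The rest of the work consists of $N+1$ applications of Lemma~\ref{lem:oracle}.
\end{proof}

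Taking $k=m/2$, we can count the parity bases within a factor of $\e^{2m}$. Summing over $k$ gives the same factor for the number of all matchings. The optimal solutions of the weighted problem can be counted as well.

\begin{corollary}
Let $\K$ be a fixed finite field or $\Q$, and let $\gamma\in\Z^L$. The number of matchings $M\in\M_k$ minimizing $\gamma(M)$ can be estimated within a factor of $\e^{4k}$ in deterministic polynomial time.
\end{corollary}

\begin{proof}
The minimizers are the vertices of a face $Q$ of $P_k$, and every distribution with marginals in $Q$ is supported on them. Hence Lemmas~\ref{lem:relax} and~\ref{lem:FW} remain valid with $Q$ in place of $P_k$, provided that the algorithm optimizes over $Q$. To maximize $c\in\Q^L$ over $Q$, apply Lemma~\ref{lem:oracle} to $c-\Lambda\gamma$ with $\Lambda=1+\sum_{\ell\in L}|c_\ell|$.
\end{proof}

Finally, consider a $3$-uniform hypergraph on $\nu$ vertices. A set of hyperedges is a \emph{spanning tree} if its incidence graph with all $\nu$ vertices is a tree.

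\begin{corollary}
The number of spanning trees of a $3$-uniform hypergraph on $\nu$ vertices can be estimated within a factor of $\e^{2(\nu-1)}$ in deterministic polynomial time.
\end{corollary}

\begin{proof}
Work over $\mathrm{GF}(2)$. Represent each hyperedge $\{u,v,v'\}$ by the line whose columns are the incidence vectors of $\{u,v\}$ and $\{u,v'\}$, and delete dependent rows. A set of hyperedges is a matching exactly when its incidence graph is a forest. There is no spanning tree if $\nu$ is even or if the matrix has rank less than $\nu-1$. Otherwise, the spanning trees are the members of $\M_k$ for $k=(\nu-1)/2$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV19} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant: Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid, \emph{Proc. 51st STOC}, 2019.

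\bibitem{AOV18} N.~Anari, S.~Oveis Gharan, and C.~Vinzant: Log-concave polynomials, entropy, and a deterministic approximation algorithm for counting bases of matroids, \emph{Proc. 59th FOCS}, 2018.

\bibitem{Bar99} A.~Barvinok: Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor, \emph{Random Structures Algorithms}, 14 (1999).

\bibitem{BS07} A.~Barvinok and A.~Samorodnitsky: Random weighting, asymptotic counting, and inverse isoperimetry, \emph{Israel J. Math.}, 158 (2007).

\bibitem{CGM92} P.~M.~Camerini, G.~Galbiati, and F.~Maffioli: Random pseudo-polynomial algorithms for exact matroid problems, \emph{J. Algorithms}, 13 (1992).

\bibitem{CMSS08} S.~Caracciolo, G.~Masbaum, A.~D.~Sokal, and A.~Sportiello: A randomized polynomial-time algorithm for the spanning hypertree problem on 3-uniform hypergraphs, arXiv:0812.3593, 2008.

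\bibitem{FW56} M.~Frank and P.~Wolfe: An algorithm for quadratic programming, \emph{Naval Res. Logist. Quart.}, 3 (1956).

\bibitem{GS86} H.~N.~Gabow and M.~Stallmann: An augmenting path algorithm for linear matroid parity, \emph{Combinatorica}, 6 (1986).

\bibitem{HI26} K.~Hamada and S.~Iwata: A shortest augmenting path algorithm for linear matroid parity, arXiv:2610.03030, 2026.

\bibitem{IW95} M.~Ishikawa and M.~Wakayama: Minor summation formula of Pfaffians, \emph{Linear Multilinear Algebra}, 39 (1995).

\bibitem{IK22} S.~Iwata and Y.~Kobayashi: A weighted linear matroid parity algorithm, \emph{SIAM J. Comput.}, 51 (2022). Numbering follows arXiv:1905.13371.

\bibitem{JK82} P.~M.~Jensen and B.~Korte: Complexity of matroid property algorithms, \emph{SIAM J. Comput.}, 11 (1982).

\bibitem{JSV04} M.~Jerrum, A.~Sinclair, and E.~Vigoda: A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, \emph{J. ACM}, 51 (2004).

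\bibitem{LMR13} J.~M.~Landsberg, L.~Manivel, and N.~Ressayre: Hypersurfaces with degenerate duals and the geometric complexity theory program, \emph{Comment. Math. Helv.}, 88 (2013).

\bibitem{Law76} E.~L.~Lawler: \emph{Combinatorial Optimization: Networks and Matroids}, Holt, Rinehart and Winston, 1976.

\bibitem{LSW00} N.~Linial, A.~Samorodnitsky, and A.~Wigderson: A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents, \emph{Combinatorica}, 20 (2000).

\bibitem{Lov79} L.~Lov\'asz: On determinants, matchings, and random algorithms, \emph{Fundamentals of Computation Theory}, Akademie-Verlag, 1979.

\bibitem{Lov80} L.~Lov\'asz: Matroid matching and some applications, \emph{J. Combin. Theory Ser. B}, 28 (1980).

\bibitem{Lov81} L.~Lov\'asz: The matroid matching problem, \emph{Algebraic Methods in Graph Theory}, North-Holland, 1981.

\bibitem{MO22} K.~Matoya and T.~Oki: Pfaffian pairs and parities: Counting on linear matroid intersection and parity problems, \emph{SIAM J. Discrete Math.}, 36 (2022).

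\bibitem{MR04} T.~Mignon and N.~Ressayre: A quadratic bound for the determinant and permanent problem, \emph{Int. Math. Res. Not.}, 2004.

\bibitem{Ope26a} OpenAI: A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Ope26b} OpenAI: Entropy and face dimension of the perfect-matching polytope, preprint, 2026. Title and content are cited from memory; no proof in this paper depends on it.

\bibitem{Sch98} A.~Schrijver: Counting 1-factors in regular bipartite graphs, \emph{J. Combin. Theory Ser. B}, 72 (1998).

\bibitem{Val79} L.~G.~Valiant: The complexity of computing the permanent, \emph{Theoret. Comput. Sci.}, 8 (1979).

\end{thebibliography}

\end{document}
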